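\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LR}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\begin{document}

\title[Resistance at and above the speed of sound]{Resistance to a smooth body at and above the speed of sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the compressible Euler equations in two and three dimensions, we prove that d'Alembert's paradox has no sonic or supersonic counterpart: no smooth body can travel forever at such a constant speed while the disturbance of the gas has bounded energy. This holds for all weak solutions, without slenderness, symmetry or irrotationality. In three dimensions the energy must reach the order $T^{1/3}$ by time $T$, and this exponent is optimal among weak solutions. The lower bound persists in the inviscid limit of the no-slip Navier--Stokes equations, provided that the density stays bounded in Kato's layer.
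\end{abstract}

\maketitle

\section{Introduction}

The density $\rho\ge0$ and the velocity $u$ of a barotropic gas in $\R^d$, $d=2,3$, obey
\begin{equation}\label{eq:gas}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)+\na p(\rho)=\nu(\Delta u+\alpha\na\dv u),
\end{cases}
\end{equation}
where $p(\rho)=\rho^\gamma/\gamma$, with $\gamma>1$ and $\alpha\ge0$ fixed. These are the Euler equations if $\nu=0$ and the Navier--Stokes equations if $\nu>0$. The rest state $(\rho,u)=(1,0)$ has sound speed $1$. The potential energy density relative to this state is $P(\rho)/(\gamma-1)$, where
\[
P(\rho):=p(\rho)-p(1)-(\rho-1)\ge0 .
\]
Let the body $K$ be the closure of a non-empty bounded open set with smooth boundary. We tow it with constant velocity $V=Ue_1$, so that it occupies $K_t:=K+tV$, and ask how much energy this costs.

For small Mach numbers $U$, a finite amount suffices for all time. There are steady subsonic potential flows which have finite energy and exert no drag, see Bers \cite{Be} and Finn--Gilbarg \cite{FG1,FG2}. This is d'Alembert's paradox for a gas. For $U\ge1$ the paradox is expected to disappear because of wave drag. We prove that it does, for the nonlinear equations and for every smooth body.

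The classical theory of wave drag, due to von K\'arm\'an--Moore \cite{KM}, Hayes \cite{Ha}, Sears \cite{Se} and others, is linear and concerns slender bodies. Even there the conclusion depends on the shape: Busemann's biplane \cite{Bu} confines all its waves between two sharp-edged profiles and has no wave drag. A smooth body is blunt, so the flow around it is not a small perturbation, and it is expected to contain a detached shock and regions of mixed type. Solutions have been constructed in particular settings, for instance near a blunt nose by Bae--Xiang \cite{BX}, and for planar potential flow with $\gamma=3$ by Chen--Giron--Schulz \cite{CGS}. Since weak solutions are far from unique \cite{DS}, such constructions cannot exclude some other flow without resistance.

A second form of the problem asks whether resistance survives the limit $\nu\to0$. Kato's criterion \cite{Ka} and its compressible versions \cite{Su,BN} give conditions for convergence to a smooth Euler flow. Quan--Eyink \cite{QE} express the limiting drag in the incompressible case, assuming strong convergence. These results do not bound the drag from below, and we are not aware of an earlier lower bound for a general smooth body that is independent of $\nu$.

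We work with the following notion of solution. It involves no entropy condition and no condition at infinity. Let $Q:=\{(t,x)\mid 0<t<T,\ x\notin K_t\}$, and let $n$ be the outer unit normal of $K_t$.

\begin{defn}[Flow past the body]\label{def:flow}
A \emph{flow} consists of measurable $\rho\ge0$, $u$, and a symmetric matrix $R\ge0$ on $Q$, such that
\[
e:=\tfrac12\rho|u|^2+\tfrac1{\gamma-1}P(\rho)+\tfrac12\tr R
\]
is integrable on bounded subsets of $Q$, and
\begin{gather}
\iint_Q\rho\,\p_t\chi+\rho u\cdot\na\chi=0,\label{eq:mass}\\
\iint_Q\rho u\cdot\p_t\xi+(\rho u\otimes u+R+p\Id):\na\xi
=\nu\iint_Q\na u:\na\xi+\alpha\dv u\dv\xi.\label{eq:mom}
\end{gather}
Here $\chi,\xi\in C_c^\infty((0,T)\times\R^d)$, and $\chi$ is arbitrary. If $\nu=0$, then \eqref{eq:mom} is required whenever $\xi\cdot n=0$ on $\p K_t$. If $\nu>0$, it is required for $\xi\in C_c^\infty(Q)$, and we assume that $R=0$, that $u$ and $\na u$ are square integrable on bounded subsets of $Q$, and that $u=V$ on $\p K_t$.
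\end{defn}

The usual weak solutions of \eqref{eq:gas}, with the slip condition for $\nu=0$ and the no-slip condition for $\nu>0$, are flows with $R=0$. The extra stress $R$ also covers non-isentropic gases, see Remark \ref{rem:full}. We measure the energy stored or dissipated within distance $2T$ of the body by
\[
\E(T):=\operatorname*{ess\,sup}_{0<t<T}\int_{B_{2T}(tV)\setminus K_t}e\,dx
+\nu\int_0^T\!\!\int_{B_{2T}(tV)\setminus K_t}|\na u|^2\,dxdt .
\]

\begin{thm}[Resistance for $U\ge1$]\label{thm:main}
Let $d\in\{2,3\}$ and $U\ge1$. Put $a=3/5$ if $(d,U)=(2,1)$, and $a=1/d$ otherwise. There are $c,T_0>0$, depending only on $K,U,\gamma$, such that every flow with $\nu=0$ and $T\ge T_0$ satisfies
\begin{equation}\label{eq:main}
\E(T)\ge cT^a .
\end{equation}
The same bound holds for every flow with $0<\nu\le T^{-d}$ such that
\begin{equation}\label{eq:layer}
\rho\le\rho_*\quad\text{a.e. on }\{(t,x)\in Q\mid\dist(x,K_t)<\nu\},
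\end{equation}
where now $T_0$ also depends on $\alpha$ and on the constant $\rho_*$.
\end{thm}

Two consequences are immediate.

\begin{cor}[Failure of d'Alembert's paradox]\label{cor:drag}
Let $U\ge1$.
\begin{enumerate}
\item A flow with $\nu=0$ which depends only on $x-tV$ has energy at least $c(r/2)^a$ in $B_r(tV)$ for all large $r$. In particular, there is no steady flow of finite energy.
\item Suppose that a flow as in Theorem \ref{thm:main} satisfies the energy inequality
\[
\int_{\R^d\setminus K_t}e\,dx+\nu\int_0^t\!\!\int_{\R^d\setminus K_s}|\na u|^2\,dxds\le E_0+W(t)\qquad(\text{a.e. }t),
\]
where $E_0$ is the initial energy and $W(t)$ is the work done against the drag. Then $\sup_{t<T}W(t)\ge\frac c2T^a-E_0$.
\end{enumerate}
\end{cor}

Thus, for bounded $E_0$ and a fixed large $T$, the work has a positive lower bound that is uniform as $\nu\to0$, under \eqref{eq:layer}. One might expect linear growth in \eqref{eq:main}. In three dimensions, however, the exponent cannot be improved.

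\begin{thm}[Optimality]\label{thm:sharp}
Let $d=3$ and $U\ge1$. There is $C>0$ such that, for every large $T$, there is a bounded flow with $\nu=0$, $R=0$, $\inf\rho>0$ and
\[
\int_{\R^3\setminus K_t}e\,dx\le CT^{1/3}\qquad(\text{a.e. }t\in(0,T)).
\]
\end{thm}

We do not claim that these solutions satisfy an entropy inequality. Note also that Corollary \ref{cor:drag} makes the total work unbounded, but it does not bound the infinite-time average of the drag from below. Whether the work grows linearly for entropy solutions starting from rest remains open. So does the removal of \eqref{eq:layer} in the viscous case.

Our starting point is Lighthill's form \cite{Li} of the Euler equations, a linear acoustic system forced by a stress $S$. Sideris \cite{Si1} exploited the positivity of $S$, together with integrals over half-spaces, to prove the formation of singularities; see \cite{Si2} for weak solutions. If the body is regarded as a vacuum, then it contributes a strictly positive constant to $S$, and this source moves with speed $U\ge1$. Two things could keep it from radiating. The first is the unknown pressure on the wall. We avoid it by using Mach planes, as in \cite{Ha}, but only those which cut off a thin cap of the body. On such a cap the pressure has a favourable sign. This is the step that fails at the edges of Busemann's biplane.

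The second is that the gas itself may extend the body to a long slender source. Here we use a device from the work of Candy--Nakanishi \cite[Section 3]{CN} on non-radiating positive sources. One removes the low frequencies from a positive test wave, and pays for them with the $L^1$ norm of the source. We place the cut at a wavelength comparable to $\E(T)$, and keep track of the energy of the remaining wave. For an earlier use of positivity to exclude supersonic motion, in the Gross--Pitaevskii equation, see Gravejat \cite{Gr}.

\subsection{Outline}
Section \ref{sec:wall} controls the force exerted by the wall, and Section \ref{sec:test} constructs the test waves. Theorem \ref{thm:main} is deduced from these two results in Section \ref{sec:proof}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}.

\subsection{Notation}
We write $x=(x_1,x')$, $z:=x-tV=(y,x')$ and $\LR{x}:=(1+|x|^2)^{1/2}$. The operators $\na'$ and $\Delta'$ act in $x'$. We set
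\[
\bar p:=p(1)=1/\gamma,\qquad\kappa:=P(0)=1-\bar p>0 .
\]
The function $\La\in C^\infty(\R)$ is even, non-increasing on $[0,\infty)$, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Implicit constants depend only on $K,U,\gamma$, unless stated otherwise.

\section{The force exerted by the wall}\label{sec:wall}

Extend a flow by $\rho=0$, $u=0$, $R=0$ inside $K_t$, and define on $(0,T)\times\R^d$
\[
w:=\rho-1,\qquad m:=\rho u,\qquad S:=\rho u\otimes u+R+P(\rho)\Id .
\]
Then $S\ge0$ everywhere, and $S=\kappa\Id$ on $K_t$. For a pair $(\chi,\xi)$ of test functions, let
\begin{equation}\label{eq:I}
\cI:=\iint S:\na\xi+m\cdot(\p_t\xi+\na\chi)+w(\p_t\chi+\dv\xi)\,dxdt .
\end{equation}
Without a body and without viscosity, $\cI$ would vanish. In our setting it has an upper bound.

\begin{thm}[Sign of the wall term]\label{thm:wall}
Let $(\chi,\xi)\in C_c^\infty((0,T)\times\R^d)$ be supported in $|z|\le2T$, with $\xi\cdot n\ge0$ on $\p K_t$. If $\nu=0$, then $\cI\le0$. If $T$ is large, $0<\nu\le T^{-d}$ and \eqref{eq:layer} holds, then
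\[
\cI\le C_*\|\xi\|_{C^1}\bigl(1+\E(T)+\sqrt{T\E(T)}\bigr),
\]
where $C_*$ depends only on $K,U,\gamma,\alpha,\rho_*$.
\end{thm}

\begin{proof}
For a test field $\zeta$, let $J(\zeta)$ be the left side of \eqref{eq:mom} with $\zeta$ in place of $\xi$. The identity
\begin{equation}\label{eq:stress}
\rho u\otimes u+R+p\Id=S+(w+\bar p)\Id
\end{equation}
holds in the whole space, and both sides vanish on $K_t$. Together with \eqref{eq:mass}, it gives $\cI=J(\xi)$. Put $v:=u-V$, $D_t:=\p_t+V\cdot\na$ and $\Sigma:=\rho v\otimes v+R+p\Id\ge0$. Subtracting \eqref{eq:mass} with the test function $V\cdot\zeta$, we find
\[
J(\zeta)=\iint_Q\rho v\cdot D_t\zeta+\Sigma:\na\zeta .
\]
Near the wall, $\delta:=\dist(x,K_t)$ and $N:=\na\delta$ are smooth in $\overline Q$, and $D_t\delta=0$. For small $\e>0$ let $\eta_\e:=\La(2\delta/\e)$. Then $\na\eta_\e=-j_\e N$ with $0\le j_\e\lesssim1/\e$, and
\begin{equation}\label{eq:Jlayer}
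J(\eta_\e\zeta)=\iint_Q\eta_\e(\rho v\cdot D_t\zeta+\Sigma:\na\zeta)-\iint_Qj_\e\,\zeta\cdot\Sigma N .
\end{equation}

Suppose that $\nu=0$. Extend $\xi\cdot n$ from the wall to a function $q\ge0$ which is constant along normals, and take $\zeta=qN$. The field $\xi-\eta_\e\zeta$ is tangent to the wall, so $J(\xi)=J(\eta_\e\zeta)$. The last integrand in \eqref{eq:Jlayer} is $j_\e qN\cdot\Sigma N\ge0$, and the first integral tends to $0$ as $\e\to0$ by dominated convergence. Hence $\cI\le0$.

Suppose that $\nu>0$, and normalize $\|\xi\|_{C^1}=1$. Following Kato \cite{Ka}, take $\e=\nu$. Since $(1-\eta_\nu)\xi\in C_c^\infty(Q)$, equation \eqref{eq:mom} and the Cauchy--Schwarz inequality give
\[
J((1-\eta_\nu)\xi)\le C\sqrt{\nu\E(T)}\,(T^{d+1}+T/\nu)^{1/2}\le C\sqrt{T\E(T)} .
\]
In the layer $\{0<\delta<\nu\}$ we have $\rho\le\rho_*$ and $\xi\cdot N\ge-C\nu$. Thus $-j_\nu p\,\xi\cdot N\le C$ there, and \eqref{eq:Jlayer} yields
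\[
J(\eta_\nu\xi)\le C\iint_{0<\delta<\nu}\bigl(1+\nu^{-1}|v|^2\bigr)
\le C\nu T+C\nu\iint_{0<\delta<\nu}|\na u|^2\le C(1+\E(T)).
\]
The second step is Poincar\'e's inequality along the normals, since $v=0$ on the wall. Adding the two bounds completes the proof.
\end{proof}

\section{Almost convex acoustic waves}\label{sec:test}

We now construct test functions for which $\na\xi$ is almost non-negative, and for which the residual
\[
\mathbf r:=(\p_t\xi+\na\chi,\ \p_t\chi+\dv\xi)
\]
in \eqref{eq:I} is small.

\begin{thm}[Test waves]\label{thm:test}
Let $U\ge1$, let $T$ be large, and let $1\le\ell\le T/16$. There is a pair $(\chi,\xi)\in C_c^\infty((0,T)\times\R^d)$, supported in $|z|\le2T$, with the following properties.
\begin{enumerate}
\item $\|\xi\|_{C^1}\lesssim1$, and $\xi\cdot n\ge0$ on $\p K_t$.
\item There is a symmetric matrix field $A\ge0$ with
\[
\|\na\xi-A\|_{L^\infty}\lesssim1/\ell,\qquad\int_0^T\!\!\int_{K_t}\tr A\,dxdt\gtrsim T .
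\]
\item $\|\mathbf r\|_{L^\infty}\lesssim1/T$ and $\|\mathbf r\|_{L^\infty_tL^2_x}\lesssim\sqrt H/T$, where
\[
H:=\begin{cases}\ell^{d-1}T&(U>1),\\ \ell(\ell T)^{(d-1)/2}&(U=1).\end{cases}
\]
\end{enumerate}
\end{thm}

\subsection{Thin caps}
For $|\om|=1$, let $h(\om):=\max_{x\in K}x\cdot\om$.

\begin{lem}\label{lem:cap}
There is $\delta_0\in(0,1]$ such that $n(x)\cdot\om\ge0$ whenever $|\om|=1$, $x\in\p K$ and $x\cdot\om\ge h(\om)-\delta_0$.
\end{lem}

\begin{proof}
Otherwise, compactness gives $\om$ and $x\in\p K$ with $x\cdot\om=h(\om)$ and $n(x)\cdot\om\le0$. But $n(x)=\om$ at a point where $x\cdot\om$ is maximal on $K$.
\end{proof}

Fix $g_0\in C^\infty(\R)$ with $g_0=0$ on $(-\infty,0]$, $g_0'>0$ on $(0,\delta_0)$, and $g_0=1$ on $[\delta_0,\infty)$. Since $K$ is the closure of its interior, the integral below is positive for each $\om$. It is also continuous in $\om$, so
\begin{equation}\label{eq:capvol}
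\inf_{|\om|=1}\int_Kg_0'(x\cdot\om-h(\om)+\delta_0)\,dx>0 .
\end{equation}
We remove the low frequencies of $g_0$ by setting
\[
g(s):=g_0(s)\La(s/\ell)-c_\ell\La(s/\ell-4),
\]
where $c_\ell\in[0,1]$ is chosen so that $\int g=0$. Then $g$ is supported in $[0,6\ell]$, it equals $g_0$ on $(-\infty,\ell]$, and
\begin{equation}\label{eq:g}
|g|\lesssim1,\qquad|g'-g_0'|\lesssim1/\ell,\qquad|\hat g(k)|\lesssim\min(\ell^2|k|,1/|k|).
\end{equation}
The last bound follows from $\int g=0$, $\int|sg(s)|\,ds\lesssim\ell^2$ and $\|g'\|_{L^1}\lesssim1$.

Because $U\ge1$, there are unit vectors $\om$ with $\om\cdot V=1$. For these, the acoustic phase
\[
s_\om:=x\cdot\om-t-h(\om)+\delta_0=z\cdot\om-h(\om)+\delta_0
\]
travels with the body. On $K_t$ we have $s_\om\le\delta_0\le\ell$, so $g(s_\om)=g_0(s_\om)$ there. Lemma \ref{lem:cap} therefore gives
\begin{equation}\label{eq:sign}
g(s_\om)\,\om\cdot n\ge0\quad\text{on }\p K_t .
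\end{equation}
The pair $g(s_\om)(1,\om)$ has zero residual, and the gradient of its vector part is $g'(s_\om)\,\om\otimes\om$.

\subsection{Proof of Theorem \ref{thm:test}}
Let $\zeta_0(t):=\La(8t/T-4)$.

\begin{proof}[The case $U>1$]
Put $\beta:=(1-U^{-2})^{1/2}$ and $\om=\om(\theta):=(1/U,\beta\theta)$ for $\theta\in\mathbb S^{d-2}$. Define
\[
(\chi_0,\xi_0):=\int_{\mathbb S^{d-2}}g(s_\om)(1,\om)\,d\theta,\qquad
\zeta:=\zeta_0(t)\La(|z|/T),\qquad(\chi,\xi):=\zeta\,(\chi_0,\xi_0),
\]
where $d\theta$ is the counting measure if $d=2$. The first derivatives of $\zeta$ are $O(1/T)$. Thus (1) follows from \eqref{eq:g} and \eqref{eq:sign}, and (2) follows from \eqref{eq:capvol} and \eqref{eq:g} with
\[
A:=\zeta\int_{\mathbb S^{d-2}}g_0'(s_\om)\,\om\otimes\om\,d\theta .
\]
Only derivatives of $\zeta$ contribute to the residual, so $|\mathbf r|\lesssim T^{-1}|(\chi_0,\xi_0)|$, and $\mathbf r=0$ for $|y|>2T$. To obtain (3), it suffices to show for each fixed $(t,x_1)$ that
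\begin{equation}\label{eq:slice}
\int_{\R^{d-1}}|(\chi_0,\xi_0)|^2\,dx'\lesssim\ell^{d-1} .
\end{equation}
For $d=2$ this is clear from the support of $g$. For $d=3$, each component of $(\chi_0,\xi_0)$ has the form
\[
F(x')=\int_{\mathbb S^1}q(\theta)\,g(\beta x'\cdot\theta+b(\theta))\,d\theta,
\]
with $|q|\le1$ and $b$ real. For $\phi\in C_c^\infty(\R^2)$, Fourier inversion for $g$, the Cauchy--Schwarz inequality and Plancherel's theorem in polar coordinates give
\[
\Bigl|\int F\phi\,dx'\Bigr|\lesssim\int_{\mathbb S^1}\!\int_\R|\hat g(k)||\hat\phi(-\beta k\theta)|\,dkd\theta
\lesssim\Bigl(\int_\R\frac{|\hat g(k)|^2}{|k|}\,dk\Bigr)^{1/2}\|\phi\|_{L^2}.
\]
The last integral is $O(\ell^2)$ by \eqref{eq:g}, which proves \eqref{eq:slice}.
\end{proof}

\begin{proof}[The case $U=1$]
Now $\om=e_1$. The primitive $f(s):=\int_{-\infty}^sg$ is supported in $[0,6\ell]$, and $|f|\lesssim\ell$. Define
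\[
b(x'):=\La(|x'|/\sqrt{\ell T}),\qquad\Theta:=f(s_{e_1})b(x'),\qquad(\chi,\xi):=\zeta_0\,(-\p_t\Theta,\na\Theta).
\]
For large $T$, the support lies in $|z|\le2T$ and $b=1$ near $K_t$. Since $\ell\le T$, we have
\[
|\na_{t,x}\Theta|+|\na_{t,x}^2\Theta|\lesssim1,\qquad
\na^2\Theta=b\,g_0'(s_{e_1})\,e_1\otimes e_1+O(1/\ell).
\]
Together with \eqref{eq:capvol} and \eqref{eq:sign}, this proves (1) and (2). Finally,
\[
\mathbf r=\bigl(\zeta_0'\na\Theta,\ -\zeta_0'\p_t\Theta+\zeta_0f\Delta'b\bigr)=O(1/T),
\]
and at each time $\mathbf r$ is supported in a set of measure $O(H)$. This proves (3).
\end{proof}

\section{The lower bound on the energy}\label{sec:proof}

It remains to insert the waves of Theorem \ref{thm:test} into Theorem \ref{thm:wall} and to choose $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E:=1+\E(T)$. Since $a<2/3$, we may assume that $E\le T^{2/3}$. As $K$ has fixed volume,
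\[
\int_{|z|\le2T}\tr S\,dx\lesssim E\qquad(\text{a.e. }t).
\]
We have $P(\rho)\gtrsim\min(w^2,|w|)$ and $|m|^2\le(1+|w|)\tr S$. Hence
\[
|S|\le\tr S,\qquad|w|+|m|\lesssim(\tr S)^{1/2}+\tr S .
\]
Take $(\chi,\xi)$ from Theorem \ref{thm:test}. Then $S:A\ge0$ everywhere, and $S:A=\kappa\tr A$ on $K_t$. Properties (2) and (3) therefore give constants $c_1,C_1>0$ with
\[
\cI\ge c_1T-C_1\bigl(TE/\ell+\sqrt{HE}+E\bigr).
\]
Choose $\ell:=(1+4C_1/c_1)E$, which lies in $[1,T/16]$ for large $T$. By Theorem \ref{thm:wall} and $E\le T^{2/3}$, we have $\cI+C_1E\le c_1T/4$ for $T\ge T_0$. This is the only place where $\alpha$ and $\rho_*$ enter. It follows that $T^2\lesssim HE$.

If $U>1$, this reads $T\lesssim E^d$. If $U=1$, it reads $T^{5-d}\lesssim E^{d+3}$. In every case $E\gtrsim T^a$, and \eqref{eq:main} follows after increasing $T_0$.
\end{proof}

\begin{rem}\label{rem:full}
Consider a weak solution of the full Euler system for a polytropic gas, with the slip condition. Suppose that its specific entropy is nowhere below that of the rest state, as in the minimum entropy principle. Its pressure $q$ then satisfies $q\ge p(\rho)$, so it is a flow with $R=(q-p(\rho))\Id$. Moreover, $e$ is comparable to the physical relative energy density $\frac12\rho|u|^2+(q-\bar p-w)/(\gamma-1)$. Theorem \ref{thm:main} therefore applies to such solutions.
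\end{rem}

\section{Flows of minimal energy}\label{sec:sharp}

We prove Theorem \ref{thm:sharp} by hiding the body in a needle of length $L\sim T^{1/3}$. Heuristically, the needle stores an energy of order $L$, and it radiates at the rate $L^{-2}$ predicted by slender-body theory \cite{Se}. Throughout this section $d=3$ and $\nu=0$.

\subsection{Acoustic triples}
Call $(w,m,S)$, with $S$ symmetric, an \emph{acoustic triple} if
\[
\p_tw+\dv m=0,\qquad\p_tm+\na w+\dv S=0\quad\text{in }(0,T)\times\R^3 .
\]
This condition is linear. With $\Id':=\Id-e_1\otimes e_1$, every $\psi\in C^2$ generates two acoustic triples,
\begin{align*}
X[\psi]&:=\bigl(-\Delta\psi,\ \na\p_t\psi,\ (\Delta\psi-\p_t^2\psi)\Id\bigr),\\
Y[\psi]&:=\bigl(-\Delta'\psi,\ (0,\na'\p_t\psi),\ \Delta'\psi\,\Id-\p_t^2\psi\,\Id'\bigr).
\end{align*}
When $\rho:=1+w\ge0$, we define the \emph{margin}
\[
\mu:=\lambda_{\min}(S)-P(\rho)-|m|^2/\rho ,
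\]
where the last term is read as $0$ if $\rho=0$ and $m=0$. If $\rho>0$ and $\mu>0$, then
\begin{equation}\label{eq:R}
R:=S-P(\rho)\Id-m\otimes m/\rho
\end{equation}
is positive definite. We will remove $R$ with the following result of Chen--Vasseur--Yu \cite[Section 3]{CVY}, which builds on \cite{DS}.

\begin{lem}[\cite{CVY}]\label{lem:ci}
Let $O\subset(0,T)\times\R^3$ be bounded and open. Let $\rho$, $m$, $R$ be continuous on $\overline O$, with $\rho>0$ and $R$ positive definite. Then there are a bounded vector field $\tilde m$ and a bounded traceless symmetric matrix field $\tilde S$, both vanishing outside $O$, such that $\dv\tilde m=0$ and $\p_t\tilde m+\dv\tilde S=0$ in the sense of distributions on $(0,T)\times\R^3$, and
\[
(m+\tilde m)\otimes(m+\tilde m)/\rho=m\otimes m/\rho+R+\tilde S\quad\text{a.e. in }O.
\]
\end{lem}

\subsection{The radiated wave}
Fix $\varphi$ on $\R^3$ with $\varphi(x)\sim\LR{x}^{-4}$ and with Fourier support in the unit ball. For instance, convolve $\LR{x}^{-4}$ with the square of a non-zero real Schwartz function having Fourier support in $B_{1/2}$. If $Z\in L^2$ has Fourier support in the unit ball, then $Z=\eta*Z$ for a fixed Schwartz function $\eta$, so the Cauchy--Schwarz inequality gives
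\begin{equation}\label{eq:dom}
|Z|^2\lesssim\varphi*|Z|^2 .
\end{equation}

\begin{lem}\label{lem:far}
Let $M,L\ge1$ and $\tau=\e^2L^2$, where $\e>0$ and $M\e$ is sufficiently small. There is $\Phi\in C^2([0,\tau];L^2(\R^3))$, with spatial Fourier support in the unit ball, such that $Z:=(\Delta\Phi,\na\p_t\Phi)$ satisfies
\[
(\p_t^2-\Delta)\Phi=M\varphi(x-tV)+ML^{-2}\varphi*|Z|^2,\qquad\|Z\|_{L^\infty_tL^2_x}\lesssim M\e L .
\]
\end{lem}

\begin{proof}
Let $\mathcal X:=C_tL^2_x\cap L^4_{t,x}$ on $[0,\tau]$, and $D:=\sqrt{-\Delta}$. For a source $G$ with Fourier support in the unit ball, let $\mathcal LG$ be the field $Z$ of the solution to $(\p_t^2-\Delta)\Phi=G$ with zero data. It is a sum of terms $\int_0^te^{\pm i(t-s)D}\tilde G(s)\,ds$, where $\tilde G$ is a bounded Fourier multiplier applied to $G$. The Strichartz estimate $\|e^{\pm itD}f\|_{L^4_{t,x}}\lesssim\|f\|_{\dot H^{1/2}}$ gives $\|\mathcal LG\|_{\mathcal X}\lesssim\|G\|_{L^1_tL^2_x}$. Consequently
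\begin{equation}\label{eq:bil}
\|\mathcal L(\varphi*(Z_1\cdot Z_2))\|_{\mathcal X}\lesssim\tau^{1/2}\|Z_1\|_{\mathcal X}\|Z_2\|_{\mathcal X}.
\end{equation}
For $q\in L^2(0,\tau)$, Plancherel's theorem and polar coordinates yield
\[
\Bigl\|\int e^{\mp isD}\varphi(\cdot-sV)q(s)\,ds\Bigr\|_{L^2}^2
\lesssim\int_0^1\!\!\int_{-1}^1|\hat q(k(U\lambda\pm1))|^2k^2\,d\lambda dk\lesssim\|q\|_{L^2}^2 .
\]
Taking $q=1_{[0,t]}$ bounds $\mathcal L(\varphi(x-tV))$ in $L^\infty_tL^2_x$ by $C\tau^{1/2}$. By the Strichartz estimate, the map $q\mapsto\int e^{\pm i(t-s)D}\varphi(\cdot-sV)q(s)\,ds$ is also bounded from $L^2_t$ to $L^4_{t,x}$. Since $2<4$, the Christ--Kiselev lemma \cite{CK} allows us to restrict this integral to $s<t$. Thus
\[
\|\mathcal L(\varphi(x-tV))\|_{\mathcal X}\lesssim\tau^{1/2}=\e L .
\]
By \eqref{eq:bil}, the map $Z\mapsto M\mathcal L(\varphi(x-tV)+L^{-2}\varphi*|Z|^2)$ has Lipschitz constant $O(M^2\e^2)$ on a ball of radius $CM\e L$ in $\mathcal X$. For small $M\e$ it is a contraction of this ball.
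\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
We choose, in this order, constants $\lambda,R_1,M,\e$ depending only on $K,U,\gamma$. We then define $L$ by $T=\e^2L^3$, so that $L$ is large when $T$ is. By convexity,
\begin{equation}\label{eq:conv}
P(1+w)\le\kappa|w|\qquad(-1\le w\le0).
\end{equation}

\emph{Step 1: a cavity for the body.}
Let $K\subset B_{R_0}$. Choose a radial $G\in C_c^\infty(\R^2)$ with $-\frac14\le\Delta'G\le\frac12$, and with $\Delta'G=\frac12$ for $|x'|\le R_0$. This is possible because a compactly supported radial function with zero integral has a compactly supported potential. For $\lambda\ge R_0$ let $\psi_0:=\La(y/\lambda)G(x')$, and consider the triple
\begin{equation}\label{eq:core}
(-\tfrac12,0,\tfrac12\Id)+Y[\psi_0].
\end{equation}
It equals $(-1,0,\Id)$ for $|z|<R_0$, and it satisfies
\[
-1\le w\le-\tfrac14,\qquad\rho\ge\tfrac12(1-\La(y/\lambda)),\qquad\lambda_{\min}(S)\ge|w|-C\lambda^{-2}.
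\]
As $1-\La$ is smooth and non-negative, $|\La'|^2\lesssim1-\La$, and hence $|m|^2\lesssim\lambda^{-2}\rho$. By \eqref{eq:conv}, the margin is at least $\bar p/4-C\lambda^{-2}$. Fix $\lambda$ so that it is at least $\bar p/5$. Then fix $R_1\ge R_0$ so that $\psi_0$ is supported in $|z|\le R_1$.

\emph{Step 2: the needle.}
Let $r:=|x'|$ and
\[
b(r):=\tfrac12\La(r/2R_1)+\frac{1-\La(r/2R_1)}{L\LR{r}},
\qquad\text{so that}\quad\frac1{L\LR{r}}\le b\le\frac12 .
\]
Let $\Gamma$ be the smooth radial solution of $\Delta'\Gamma=b$ which vanishes at $r=L$. From $r\Gamma'(r)=\int_0^rb(s)s\,ds$ we obtain
\[
|\Gamma'|\lesssim\LR{r}^{-1},\qquad|\Gamma|\lesssim\log(6L/\LR{r})\qquad(r\le2L).
\]
Fix a smooth $F:\R\to(0,1]$ with $F(s)=1$ for $|s|\le1$ and $F(s)=e^{-|s|}$ for $|s|\ge2$. Then $|F'|+|F''|\lesssim F$. Define
\[
\psi_1:=F(y/L)\La(r/L)\Gamma,\qquad\sigma:=F(y/L)\La(r/L)b,\qquad\vartheta:=L^{-2}\LR{z/L}^{-4},
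\]
and $(w_1,m_1,S_1):=Y[\psi_1]$. We have $0\le\sigma\le\frac12$ and $\int(\sigma+\vartheta)\,dx\lesssim L$. Moreover,
\begin{equation}\label{eq:needle}
|w_1+\sigma|+|m_1|^2\lesssim\vartheta,\qquad|\p_t^2\psi_1|\le\tfrac{\bar p}2\sigma+C\vartheta .
\end{equation}
The first bound follows directly from the estimates on $\Gamma$. For the second, note that $|\p_t^2\psi_1|\lesssim L^{-2}F(y/L)\log(6L/\LR{r})$ for $r\le2L$. The logarithm is bounded by an arbitrarily small multiple of $L/\LR{r}$ plus a constant, and $\sigma\ge F(y/L)/(L\LR{r})$ for $r\le L$. Finally, for $|z|\le2R_1$ we have $\sigma=\frac12$ and $Y[\psi_1]=(-\frac12,0,\frac12\Id)$.

\emph{Step 3: the radiated wave.}
With $\Phi$ from Lemma \ref{lem:far}, let $\psi_2(t,x):=-\Phi(t/L,x/L)$ for $0\le t\le T$, and write $X[\psi_2]=(w_2,m_2,\theta\Id)$. The equation for $\Phi$ and \eqref{eq:dom} give
\begin{equation}\label{eq:theta}
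\theta\gtrsim M(\vartheta+|w_2|^2+|m_2|^2),\qquad\int\theta\,dx\lesssim ML,\qquad\theta\lesssim ML^{-2}.
\end{equation}
Because of the Fourier support, $\na\Phi$, $\na^2\Phi$ and $\na\p_t\Phi$ are bounded pointwise by $C\|Z\|_{L^2_x}$. Using the equation for $\p_t^2\Phi$ as well, we get
\begin{equation}\label{eq:small}
|\na\psi_2|\lesssim M\e,\qquad|\na_{t,x}^2\psi_2|\lesssim M/L .
\end{equation}
For the sum $Y[\psi_1]+X[\psi_2]$ we have $w=-\sigma+w'$, where $w'=w_2+O(\vartheta)$. For large $L$ this gives $|w'|\le\frac14$ and $\rho\ge\frac14$. By convexity and \eqref{eq:conv},
\[
P(1+w)\le\tfrac12P(1-2\sigma)+\tfrac12P(1+2w')\le\kappa\sigma+C|w'|^2 .
\]
Hence \eqref{eq:needle} shows that the margin of the sum satisfies
\[
\mu\ge\tfrac{\bar p}2\sigma+\theta-C(\vartheta+|w_2|^2+|m_2|^2),
\]
with $C$ independent of $M$. By \eqref{eq:theta}, we may fix $M$ so that
\begin{equation}\label{eq:margin}
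\mu\ge\tfrac{\bar p}2\sigma+\vartheta>0 .
\end{equation}

\emph{Step 4: inserting the cavity.}
Let $\zeta:=\La(|z|/R_1)$, $k(t):=\psi_2(t,tV)$ and $\psi_3:=-\zeta(\psi_2-k)$. By \eqref{eq:small} and the mean value theorem,
\[
|\na_{t,x}^2\psi_3|+|k''|\lesssim M(\e+1/L).
\]
On $|z|\le2R_1$, the right side of \eqref{eq:margin} is at least $\bar p/4$. So, for a fixed small $\e$ and all large $L$, the triple $Y[\psi_1]+X[\psi_2+\psi_3]$ has $\rho\ge\frac15$ and $\mu\ge\bar p/6$ on that set. For $|z|\le R_1$ it equals $(-\frac12,0,(\frac12-k'')\Id)$. Adding $Y[\psi_0]$ turns it there into \eqref{eq:core} minus $(0,0,k''\Id)$, so that still $\mu\ge\bar p/6$.

We fill the cavity with gas moving with the body. For $s:=s_0\zeta$ with a constant $s_0>0$, the triple $s(1,V,V\otimes V-\Id)$ is acoustic. Define
\[
(w,m,S):=Y[\psi_0+\psi_1]+X[\psi_2+\psi_3]+s(1,V,V\otimes V-\Id).
\]
By the Cauchy--Schwarz inequality, the last term increases $|m|^2/\rho$ by at most $sU^2$. It changes $S$ and $P(\rho)$ by $O(s)$. Thus for a fixed small $s_0$ we obtain a bounded continuous acoustic triple with
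\begin{equation}\label{eq:final}
\inf\rho>0,\qquad\mu>0,\qquad\int\tr S\,dx\lesssim L .
\end{equation}
Near $K_t$ it satisfies
\[
\rho=s_0,\qquad m=s_0V,\qquad S+(w+\bar p)\Id=s_0V\otimes V+(\bar p-k''(t))\Id .
\]

\emph{Step 5: conclusion.}
Put $u:=m/\rho$ and define $R$ by \eqref{eq:R}. By \eqref{eq:stress}, equations \eqref{eq:mass} and \eqref{eq:mom} hold with $Q$ replaced by $(0,T)\times\R^3$. The contributions of the body to these two identities are
\[
s_0\int_0^T\!\!\int_{K_t}D_t\chi\qquad\text{and}\qquad
\int_0^T\!\!\int_{K_t}s_0V\cdot D_t\xi+(\bar p-k'')\dv\xi .
\]
The terms with $D_t$ are total time derivatives, and the last term vanishes when $\xi\cdot n=0$ on $\p K_t$. So $(\rho,u,R)$ is a flow, with $R$ positive definite.

Now apply Lemma \ref{lem:ci} in the intersection of $Q$ with each open cube of a unit grid, and let $\tilde m$ be the locally finite sum of the corrections. Then $\rho$ and $\tilde u:=(m+\tilde m)/\rho$ form a flow with zero extra stress. Taking traces in the lemma gives $\rho|\tilde u|^2+3P(\rho)=\tr S$ a.e.\ in $Q$. By \eqref{eq:final}, this flow is bounded and its energy is $O(L)=O(T^{1/3})$.
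\end{proof}

\end{document}
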